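\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\Ray}{\operatorname{Ray}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\title{Recurrence of random walks indexed by unimodular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a centered finite-variance random walk on $\Z^d$ indexed by an arbitrary infinite unimodular random tree $T$ is recurrent if and only if $\sum_{v\in T}(1+|v|)^{-d/2}=\infty$. We also give a necessary and sufficient condition for the recurrence of any reversible Markov chain indexed by such a tree. Its form depends on the number of ends of $T$.
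\end{abstract}

\section*{Introduction}

Let $(T,\rho)$ be an infinite, locally finite rooted tree, and let $P$ be a Markov kernel on a countable set $V$. The chain indexed by $T$ and started from $o\in V$ is the random map $S:T\to V$ with $S_\rho=o$ in which the children of each vertex take independent $P$-steps from the position of their parent. We put
$$Z=\{v\in T: S_v=o\},$$
and speak of recurrence when $Z$ is infinite. Benjamini and Curien \cite{BC12} proved that simple random walk on $\Z^d$ indexed by the critical geometric Galton-Watson tree conditioned to survive is recurrent exactly when $d\leq4$. Their argument combines the Mass Transport Principle with estimates on the volume of that tree and on the spread of its image. We show that the Mass Transport Principle alone yields an exact criterion. Write $|v|$ for the distance from $\rho$ to $v$.

\begin{theorem}\label{main}
Let $(T,\rho)$ be an infinite unimodular random tree. Let $P$ be an irreducible random walk on $\Z^d$ whose steps have mean zero and finite variance, and let $o=0$. Then almost surely
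$$\#Z=\infty\quad\Longleftrightarrow\quad\sum_{v\in T}(1+|v|)^{-d/2}=\infty .$$
\end{theorem}

Nothing is assumed about the degrees, the growth or the dependence structure of $T$, and the steps need not be symmetric. When $T$ is a line, this is P\'olya's theorem. For the tree of \cite{BC12}, whose volume growth is quadratic, we recover the critical dimension $4$. The walk indexed by the uniform spanning tree of $\Z^2$ turns out to be recurrent if and only if $d\leq3$, and the one indexed by the uniform spanning tree of $\Z^4$ if and only if $d\leq 4$ (Corollary \ref{examples}).

Theorem \ref{main} says that the walk is recurrent as soon as $\E[\#Z\mid T]$ is infinite. This fails on general groups, as we shall see in Section \ref{canopy}. Our second result gives the correct criterion for every reversible chain. Let $p_n$ be the $n$-step kernel, let $\|P\|=\limsup_n p_n(o,o)^{1/n}$ be the spectral radius, and let $\br(T)$ be the branching number of $T$. An infinite unimodular tree has one, two or infinitely many ends. If it has one end, we call the infinite simple path issued from $\rho$ its \emph{spine}, and we denote by $\pi(v)$ the vertex of the spine closest to $v$.

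\begin{theorem}\label{general}
Let $(T,\rho)$ be an infinite unimodular random tree, and let $P$ be an irreducible reversible Markov chain on a countably infinite set. The following hold almost surely.
\begin{enumerate}
\item[(i)] If $T$ has one end, then $Z$ is infinite if and only if
$$W:=\sum_{v\in T}p_{\dist(v,\pi(v))}(S_{\pi(v)},o)=\infty .$$
\item[(ii)] If $T$ has two ends, then $Z$ is infinite if and only if $P$ is recurrent.
\item[(iii)] If $T$ has infinitely many ends, then $\P(\#Z=\infty\mid T)>0$ if and only if $\br(T)\,\|P\|>1$.
\end{enumerate}
If $P$ is a symmetric random walk on a group, then moreover $\P(\#Z=\infty\mid T)\in\{0,1\}$.
\end{theorem}

The quantity $W$ is the expected number of returns given the tree and the positions along the spine. Thus (i) turns the problem into the convergence of an explicit series along one ordinary trajectory of the chain.

Previous extensions of \cite{BC12} mostly concern Galton-Watson trees. Le Gall and Lin \cite{LGL16} treated offspring laws with finite variance, for centered steps with a moment of order $d-1$, and Zhu \cite{Zhu16} studied the recurrence of infinite sets. Legrand, Sabot and Schapira \cite{LSS24} considered random conductances. For offspring laws attracted to an $\alpha$-stable law and steps with enough moments, the walk is transient when $d>2\alpha/(\alpha-1)$ by \cite{LGL16} and recurrent when $d<2\alpha/(\alpha-1)$ by Aurillard \cite{Aur26}, who also has partial results in the case of equality. The closest result to Theorem \ref{main} for other trees that we know of is also in \cite{Aur26}. It states that trees with $n$ vertices and height at most $n^{1/D+o(1)}$ have a sublinear range when $d<2D$, provided that the steps have all moments of order less than $2D$. This is a sufficient condition, and it does not reach the critical dimension.

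Markov chains indexed by deterministic trees were studied by Benjamini and Peres \cite{BP94}. They identified $\br(T)\|P\|>1$ as the condition for the existence of an infinite path with a bounded trajectory, and the ``if'' part of (iii) is essentially theirs. The new part is the converse. It is false for deterministic trees, where one can force returns by attaching huge finite trees without changing $\br(T)$. For supercritical Galton-Watson trees, (iii) is known from \cite{BP94} and, in the case of equality, from Gantert and M\"uller \cite{GM06}.

As in \cite{LGL16,LSS24}, recurrence on $\Z^d$ is proved by a second moment computation. Its new ingredient is a greedy choice of weights on pairs of vertices, which takes the place of all estimates on the tree. The proof of Theorem \ref{general} transports mass within the set $Z$, following the idea of local unimodularity introduced by Hutchcroft \cite{Hut20}.

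\bigskip
Section \ref{defs} contains the definitions and the forms of the Mass Transport Principle that we use. Theorems \ref{main} and \ref{general} are proved in Sections \ref{proofmain} and \ref{proofgeneral}, independently of each other. Section \ref{extensions} gives examples, shows that unimodularity and reversibility cannot simply be removed, and states two questions.

\section{Definitions and properties of unimodular trees}\label{defs}

\subsection{Branches and branching number}

Unless stated otherwise, trees are infinite and locally finite. We identify a tree with its vertex set, write $\dist$ for the graph distance, and let $B_r=\{v:|v|\leq r\}$. If $e=(u,v)$ is an oriented edge, the component of $v$ in $T\setminus\{u\}$ is denoted by $T_e$ and called a \emph{branch at $u$}. A \emph{ray} is an infinite simple path. Two rays define the same \emph{end} if they share all but finitely many vertices.

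The \emph{branching number} $\br(T)\in[1,\infty]$ is the supremum of those $\lambda>0$ for which
$$\inf_{\Pi}\sum_{v\in\Pi}\lambda^{-|v|}>0,$$
where $\Pi$ ranges over the finite sets that meet every ray issued from $\rho$. It does not depend on the root. By the max-flow min-cut theorem, for each $\lambda<\br(T)$ there are a constant $C$ and a \emph{unit flow} $\theta$ such that $\theta(v)\leq C\lambda^{-|v|}$ for all $v$, see \cite{Lyo90}. A unit flow is a function $\theta\geq0$ with $\theta(\rho)=1$ whose value at each vertex is the sum of its values at the children of that vertex.

\subsection{The Mass Transport Principle}

A random rooted tree $(T,\rho)$ is \emph{unimodular} if
\begin{equation}\label{MTP}
\E\Big[\sum_{v\in T}F(T,\rho,v)\Big]=\E\Big[\sum_{v\in T}F(T,v,\rho)\Big]
\end{equation}
for every measurable function $F\geq0$ of isomorphism classes of trees with two distinguished vertices, see \cite{AL07}. We think of $F(T,u,v)$ as the mass that $u$ sends to $v$. This property survives conditioning on an event that does not depend on the root. Since our theorems are almost sure statements, they also apply to every tree whose law is absolutely continuous with respect to a unimodular law. The tree of \cite{BC12} is of this kind \cite[Section 1.3]{BC12}.

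Suppose now that $m(x)P(x,y)=m(y)P(y,x)$ for some positive function $m$ on $V$. Let $\P^T_{u,x}$ be the law of the chain indexed by $T$ when $T$ is rooted at $u$ and $S_u=x$, and set
$$\Q^T=\sum_{x\in V}m(x)\,\P^T_{u,x}.$$
This measure does not depend on $u$. Indeed, the weight that it gives to a labelling of a finite subtree containing $u$ is $m(S_u)$ times the product of the transition probabilities along the edges oriented away from $u$. By reversibility, this weight is unchanged when $u$ is replaced by a neighbor.

Let $\Q$ be the $\sigma$-finite measure on triples $(T,\rho,S)$ obtained by integrating $\Q^T$ against the law of $(T,\rho)$. Its restriction to $\{S_\rho=o\}$ is $m(o)\P$. Applying \eqref{MTP} to $(T,u,v)\mapsto\Q^T[F(T,S,u,v)]$, we obtain
\begin{equation}\label{MTPQ}
\Q\Big[\sum_{v\in T}F(T,S,\rho,v)\Big]=\Q\Big[\sum_{v\in T}F(T,S,v,\rho)\Big]
\end{equation}
for all measurable $F\geq0$. This is a version of the pull-back property of \cite{Hut20}. When $V$ is a single point, it reduces to \eqref{MTP}.

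A set of vertices or edges is \emph{equivariant} if it is a measurable function of $T$, or of $(T,S)$, that commutes with isomorphisms and makes no reference to the root. If an equivariant set of vertices $A$ misses the root almost everywhere, then it is empty almost everywhere: take $F=\one_{v\in A}$ in \eqref{MTPQ}. We use this fact without further mention. The next lemma is another standard use of mass transport, compare \cite{AL07,BLPS99}.

\begin{lemma}\label{nearest}
Let $A$ and $Y$ be equivariant sets of vertices with $\Q(\rho\in Y)<\infty$. Then $\Q$-almost everywhere on $\{A\neq\emptyset\}$, every branch that contains infinitely many points of $Y$ meets $A$. In particular, if $A$ is finite and nonempty, then $Y$ is finite.
\end{lemma}

\begin{proof}
Let each point of $Y$ send a unit mass, divided equally among the points of $A$ nearest to it. By \eqref{MTPQ}, almost everywhere every vertex receives a finite mass. All the vertices of a branch that misses $A$ have the same finite set of nearest points in $A$, so only finitely many of them can belong to $Y$. For the last claim, note that the complement of a ball containing $A$ is a finite union of branches.
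\end{proof}

Take for $V$ a single point, $Y=T$, and for $A$ the set of vertices at which there are at least three infinite branches. We find that almost surely,
\begin{equation}\label{furc}
\begin{array}{c}\text{if $T$ has at least three ends, then every infinite branch contains}\\ \text{a vertex at which there are at least three infinite branches.}\end{array}
\end{equation}
In that case $T$ has infinitely many ends.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Set $q(n)=(1+n)^{-d/2}$. For vertices we abbreviate $q(u,v)=q(\dist(u,v))$ and $q(v)=q(|v|)$. Let $\ell$ be the period of the walk. The local central limit theorem \cite[Section 7]{Spi76}, applied to the $\ell$-step walk, provides constants $c,C>0$ such that
\begin{gather}
p_n(x,y)\leq Cq(n)\quad\text{for all }n,x,y,\label{upper}\\
\liminf_{n\to\infty,\ n\in\ell\Z}\frac{p_{n-r}(x,0)}{q(n)}>c\quad\text{for all $r$ and $x$ with }p_r(0,x)>0.\label{lower}
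\end{gather}
Throughout this section, $c$ and $C$ depend only on the step distribution, and $C$ may increase from line to line.

\subsection{Transience when the series converges}

By \eqref{upper} we have $\E[\#Z\mid T]=\sum_vp_{|v|}(0,0)\leq C\sum_vq(v)$. Hence $Z$ is almost surely finite on the event that the series converges.

\subsection{Recurrence when the series diverges}

The divergence of $\sum_vq(v)$ does not depend on the root. After conditioning, we may therefore assume that
\begin{equation}\label{div}
\sum_{v\in T}q(v)=\infty\quad\text{almost surely.}
\end{equation}
Unimodularity enters only through the following lemma.

\begin{lemma}\label{potential}
Assume \eqref{div}. Let $K<\infty$, and let $A$ be an equivariant set of vertices, depending only on $T$, such that $\sum_{v\in A}q(u,v)\leq K$ for all $u\in A$. Then $A$ is almost surely empty.
\end{lemma}

\begin{proof}
Suppose that $A\neq\emptyset$, and let $u$ be a point of $A$ nearest to $\rho$. Every $v\in A$ satisfies $\dist(u,v)\leq2|v|$, so that $q(v)\leq2^{d/2}q(u,v)$. Thus $\sum_{v\in A}q(v)\leq2^{d/2}K$, and this bound is trivial when $A=\emptyset$. Applying \eqref{MTP} to $F(T,z,v)=q(z,v)\one_{v\in A}$ gives
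$$\E\Big[\one_{\rho\in A}\sum_{z\in T}q(z)\Big]=\E\Big[\sum_{v\in A}q(v)\Big]\leq2^{d/2}K.$$
By \eqref{div}, almost surely $\rho\notin A$.
\end{proof}

We now construct the weights for the second moment method. As in the stable allocation of \cite{HHP06}, every vertex has the same quota and the closest pairs are served first.

\begin{lemma}\label{weights}
Assume \eqref{div}. Almost surely, for every integer $K\geq1$ there is a symmetric function $w$ on pairs of distinct vertices, with values in $[0,1]$, such that:
\begin{enumerate}
\item[(a)] $\sum_{v\neq u}w(u,v)q(u,v)=K$ for every $u\in T$;
\item[(b)] if $w(\rho,u)>0$, $w(\rho,v)>0$ and $0<\dist(u,v)<\min(|u|,|v|)$, then $w(u,v)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from $w=0$ and increase $w$ in stages $n=1,2,\ldots$, where stage $n$ affects only the pairs at distance $n$. At any moment, the \emph{load} of $u$ is $L(u)=\sum_{v\neq u}w(u,v)q(u,v)$. Let $N_n(u)$ be the number of vertices at distance $n$ from $u$. A round of stage $n$ consists in adding
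\begin{equation}\label{increment}
\min\Big\{1-w(u,v),\ \frac{K-L(u)}{N_n(u)},\ \frac{K-L(v)}{N_n(v)}\Big\}
\end{equation}
to $w(u,v)$, simultaneously for all pairs at distance $n$. Since $q\leq1$, the loads remain at most $K$. Stage $n$ is the increasing limit of infinitely many such rounds. The increments \eqref{increment} tend to zero for each pair, so
\begin{equation}\label{maximal}
\begin{array}{c}\text{at the end of stage $\dist(u,v)$, either $w(u,v)=1$}\\ \text{or one of $u,v$ has load $K$.}\end{array}
\end{equation}

Let $A$ be the set of vertices whose load is less than $K$ after all the stages. It is equivariant. By \eqref{maximal}, $w(u,v)=1$ for distinct $u,v\in A$, whence $\sum_{v\in A}q(u,v)\leq K+1$ for $u\in A$. Lemma \ref{potential} shows that $A$ is empty, which is (a).

If $w(\rho,u)>0$, then the load of $u$ was less than $K$ at the beginning of stage $|u|$. Under the hypotheses of (b), both $u$ and $v$ therefore had load less than $K$ at the end of stage $\dist(u,v)$, and \eqref{maximal} gives $w(u,v)=1$.
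\end{proof}

From now on we fix a tree $T$ that satisfies the conclusion of Lemma \ref{weights}. Let $r\geq1$, and write $\P_r$ and $\E_r$ for the conditional probability and expectation given the restriction of $S$ to $B_r$. To deal with the period, let $\hat v$ be the ancestor of $v$ at depth $\ell\lfloor|v|/\ell\rfloor$.

\begin{lemma}\label{twopoint}
If $R$ is large enough, depending on $r$ and on the restriction of $S$ to $B_r$, then for all $u,v$ with $|u|\geq|v|\geq R$,
\begin{align}
\P_r(S_{\hat v}=0)&\geq c\,q(v),\label{first}\\
\P_r(S_{\hat u}=S_{\hat v}=0)&\leq C\,q(u)\,q\big(\min\{|v|,\dist(u,v)\}\big).\label{second}
\end{align}
\end{lemma}

\begin{proof}
There are finitely many vertices at depth $r$, and their positions $x$ satisfy $p_r(0,x)>0$. So \eqref{first} follows from \eqref{lower}.

For \eqref{second}, take $R\geq2(r+\ell)$, so that $|\hat u|-r\geq|u|/2$ and $|\hat v|-r\geq|v|/2$. If $\hat u$ and $\hat v$ have different ancestors at depth $r$, then their positions are independent under $\P_r$, and \eqref{upper} bounds the probability by $Cq(u)q(v)$.

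Otherwise, let $z$ be their common ancestor at depth $r$. Let $n_1,n_2,n_3$ be the distances from their last common ancestor to $z$, $\hat u$ and $\hat v$. The probability in \eqref{second} equals
$$\sum_{y\in\Z^d}p_{n_1}(S_z,y)\,p_{n_2}(y,0)\,p_{n_3}(y,0).$$
Each of the three factors sums to $1$ over $y$. Applying \eqref{upper} to the two factors with the longest times, we obtain the bound $Cq(n')q(n'')$, where $n'\geq n''$ are the two largest of $n_1,n_2,n_3$. Now
$$n_1+n_2\geq|u|/2,\qquad n_1+n_3\geq|v|/2,\qquad n_2+n_3\geq\dist(u,v)-2\ell .$$
Hence $n'\geq|u|/4$. Also $2n''$ is at least the smallest of these three sums, which gives $\min\{|v|,\dist(u,v)\}\leq4n''+4\ell$. This proves \eqref{second}.
\end{proof}

Fix $R$ as in Lemma \ref{twopoint}, and choose an integer $K\geq2\sum_{|v|<R}q(v)$. With the weights of Lemma \ref{weights}, define
$$N=\sum_{|v|\geq R}w(\rho,v)\,\one_{S_{\hat v}=0}.$$
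By \eqref{first} and (a) we have $\E_r[N]\geq cK/2$. By \eqref{second},
$$\E_r[N^2]\leq2C\sum_{|u|\geq R}w(\rho,u)q(u)\Bigg(\sum_{|v|\geq R}w(\rho,v)q(v)+\sum_{v:\ \dist(u,v)<|v|\leq|u|}w(\rho,v)q(u,v)\Bigg).$$
The first inner sum is at most $K$ by (a). When $w(\rho,u)>0$, property (b) shows that every $v\neq u$ contributing to the second inner sum has $w(u,v)=1$. That sum is therefore at most $1+\sum_{v\neq u}w(u,v)q(u,v)=K+1$. Using (a) once more, we get $\E_r[N^2]\leq6CK^2$, and the Cauchy-Schwarz inequality yields
$$\P_r(N>0)\geq\delta:=\frac{c^2}{24C}.$$
If $N>0$, then $Z$ has a point at depth greater than $R-\ell$. Letting $R\to\infty$ gives $\P_r(\#Z=\infty)\geq\delta$. The constant $\delta$ does not depend on $r$, while L\'evy's zero-one law says that $\P_r(\#Z=\infty)\to\one_{\#Z=\infty}$ as $r\to\infty$. Hence $Z$ is almost surely infinite, and Theorem \ref{main} is proved. \qed

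\section{Proof of Theorem \ref{general}}\label{proofgeneral}

The number of ends does not depend on the root, so we may condition on it and treat the three cases separately.

\subsection{One end}

Let $\mathcal G$ be the $\sigma$-field generated by $(T,\rho)$ and by the restriction of $S$ to the spine. Then $W=\E[\#Z\mid\mathcal G]$, so $Z$ is almost surely finite on $\{W<\infty\}$. The converse, and with it (i), follows from the next inequality.

\begin{proposition}\label{key}
If $T$ has one end almost surely, then $\E\big[W\,\one_{\#Z\leq K}\big]\leq2K$ for every integer $K\geq1$.
\end{proposition}

\begin{proof}
Let $\Ray(v)$ be the unique ray issued from $v$. For $u\notin\Ray(v)$, let $D(v,u)$ be the component of $u$ in $T\setminus\Ray(v)$. If $a$ is the vertex of this component adjacent to $\Ray(v)$, then
$$a\in\Ray(u)\quad\text{and}\quad D(v,u)=\{z:a\in\Ray(z)\}.$$
Consequently, for fixed $u$ the sets $D(v,u)$ are nested, and any nonempty family of them has a smallest member.

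Let $v$ send a unit mass to $u$ if
$$u,v\in Z,\qquad u\notin\Ray(v)\qquad\text{and}\qquad\#\big(Z\setminus D(v,u)\big)\leq K.$$
We claim that no vertex $u$ receives more than $K$. Among the vertices $v$ that send mass to $u$, choose $v_0$ for which $D(v_0,u)$ is smallest. Every sender $v$ lies outside $D(v,u)$, hence outside $D(v_0,u)$. So all the senders belong to $Z\setminus D(v_0,u)$, which has at most $K$ elements.

Only points of $Z$ send or receive mass. Dividing \eqref{MTPQ} by $m(o)$, we therefore get
$$\E\Big[\sum_D\#(Z\cap D)\,\one_{\#(Z\setminus D)\leq K}\Big]\leq K,$$
where $D$ ranges over the components of $T\setminus\Ray(\rho)$. Given $\mathcal G$, the sets $Z\cap D$ and $Z\setminus D$ are independent. Put $W'=\sum_D\E[\#(Z\cap D)\mid\mathcal G]$. Since $\#(Z\setminus D)\leq\#Z$, the left-hand side above is at least
$$\E\big[W'\,\P(\#Z\leq K\mid\mathcal G)\big]=\E\big[W'\,\one_{\#Z\leq K}\big].$$
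Finally, $W-W'=\#(Z\cap\Ray(\rho))$ is at most $K$ on $\{\#Z\leq K\}$.
\end{proof}

\subsection{Two ends}

If $P$ is recurrent, then the chain returns to $o$ infinitely often along any given ray. Suppose that $P$ is transient, and let $\Lambda$ be the unique bi-infinite simple path of $T$. The restriction of $S$ to $\Lambda$ consists of two trajectories of the chain. So the equivariant sets $A_y=\{v\in\Lambda:S_v=y\}$, $y\in V$, are all finite, and at least one of them is nonempty. Lemma \ref{nearest} with $Y=Z$ shows that $Z$ is finite. This proves (ii).

\subsection{Infinitely many ends: recurrence}

This direction holds for every tree. We include the short argument, which is that of \cite{Lyo90,BP94}. Fix $T$ with $\br(T)\|P\|>1$. We can choose an integer $k\geq1$ and $\lambda<\br(T)$ such that $a:=p_k(o,o)$ satisfies $a\lambda^k>1$. Let $\theta$ be a unit flow with $\theta(v)\leq C\lambda^{-|v|}$. Call a vertex $v$ at depth $nk$ \emph{open} if $S$ equals $o$ at its ancestors of depths $k,2k,\ldots,nk$, and set
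$$M_n=a^{-n}\sum_{|v|=nk}\theta(v)\one_{v\text{ is open}}.$$
Then $\E[M_n]=1$. If the last common ancestor of $u$ and $v$ has depth in $[ik,(i+1)k)$, then both are open with probability at most $a^{2n-i-1}$. Hence
$$\E[M_n^2]\leq\sum_{i\geq0}a^{-i-1}\sum_{|z|=ik}\theta(z)^2\leq\frac Ca\sum_{i\geq0}(a\lambda^k)^{-i}<\infty .$$
So the probability that there is an open vertex at depth $nk$ is bounded away from zero. These events decrease with $n$, and $Z$ is infinite on their intersection.

\subsection{Infinitely many ends: transience}

The plan is to show that if $Z$ can be infinite, then it can accumulate at three different ends, and that this forces $S$ to take finitely many values on some infinite subtree.

Call an oriented edge $(u,v)$ a \emph{core edge} if both $T_{(u,v)}$ and $T_{(v,u)}$ are infinite. The core edges form a subtree, the \emph{core}, in which all degrees are at least $2$.

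\begin{lemma}\label{outward}
Suppose that $T$ has infinitely many ends almost surely. Let $\mathcal E$ be an almost surely nonempty equivariant set of oriented core edges, depending only on $T$. Then almost surely, for every core edge $e$ there is $f\in\mathcal E$ with $T_f\subseteq T_e$.
\end{lemma}

\begin{proof}
Call a core edge $e$ \emph{good} if such an $f$ exists. If $(u,v)$ is good and $u'\neq v$ is a neighbor of $u$ in the core, then $(u',u)$ is good.

Let $H$ be the set of core vertices with exactly one good outgoing edge, and denote this edge by $(u,g(u))$. Take $u\in H$ and a neighbor $u'\neq g(u)$ of $u$ in the core. The edge $(u',u)$ is good. No other edge leaving $u'$ is good, since otherwise $(u,u')$ would be good. Therefore
\begin{equation}\label{backward}
u'\in H\quad\text{and}\quad g(u')=u.
\end{equation}
Let each $u\in H$ send a unit mass to $g(u)$. By \eqref{backward}, a vertex of $H$ with degree $j$ in the core receives at least $j-1\geq1$. By \eqref{MTP}, almost surely all the vertices of $H$ have degree $2$ in the core. But if $u\in H$ and $u'$ is as above, then iterating \eqref{backward} shows that $H$ contains all the core vertices of the infinite branch $T_{(u,u')}$. By \eqref{furc}, one of them has degree at least $3$ in the core. Thus $H$ is empty.

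Since $\mathcal E\neq\emptyset$, some vertex $u$ has a good outgoing edge, and so it has at least two. Given any other core vertex $v$, one of these two edges points away from $v$. Hence the first edge of the path from $v$ to $u$ is good. It follows that every core vertex has a good outgoing edge, and so at least two. Finally, if $(u,v)$ is any core edge, then some good edge $(v,v')$ has $v'\neq u$, and so $(u,v)$ is good.
\end{proof}

We now argue by contradiction. Assume that with positive probability $T$ has infinitely many ends, $\br(T)\|P\|\leq1$, and $Z$ is infinite.

\medskip\noindent\emph{Step 1: three directions.}
For $x\in V$, let $\mathcal E_x$ be the set of core edges $e=(u,v)$ such that
$$\P^T_{u,x}\big(Z\cap T_e\text{ is infinite}\big)>0.$$
This set is equivariant and depends only on $T$. When $Z$ is infinite, K\"onig's lemma gives a ray from $\rho$ all of whose edges $e$ have $Z\cap T_e$ infinite. All but finitely many of these are core edges. By the Markov property and countability, there is $x\in V$ such that the event
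$$\{T\text{ has infinitely many ends},\ \br(T)\|P\|\leq1,\ \mathcal E_x\neq\emptyset\}$$
has positive probability. This event does not depend on the root, and we condition on it for the rest of the proof.

Choose five core edges whose branches are pairwise disjoint. By Lemma \ref{outward}, we may take them in $\mathcal E_x$. As $T$ is bipartite, three of them, say $f_i=(u_i,v_i)$ for $i=1,2,3$, have their tails $u_i$ at even distances from each other. The finite subtree spanned by $u_1,u_2,u_3$ is disjoint from the branches $T_{f_i}$. Pick $x'$ with $P(x,x')>0$. By reversibility $P(x',x)>0$, so under $\P^T_{u_1,x}$ there is a positive probability that $S$ alternates between $x$ and $x'$ on this subtree. In that case $S_{u_i}=x$ for each $i$, and the three branches then evolve independently. So with positive $\Q^T$-measure all three sets $Z\cap T_{f_i}$ are infinite. They lie in three different branches at the median of $v_1,v_2,v_3$.

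Hence there is $y\in V$ such that the equivariant set
$$\Phi=\left\{z\in T:\begin{array}{c}S_z=y\text{ and at least three branches at $z$}\\ \text{contain infinitely many points of $Z$}\end{array}\right\}$$
satisfies $0<\Q(\rho\in\Phi)\leq m(y)<\infty$. By Lemma \ref{nearest} with $A=\Phi$ and $Y=Z$, almost everywhere
\begin{equation}\label{three}
\text{at each $z\in\Phi$ there are at least three branches that meet $\Phi$.}
\end{equation}

\medskip\noindent\emph{Step 2: finite components.}
Let $U\subset V$ be a finite set containing $y$, and let $\lambda_U$ be the spectral radius of the restriction of $P$ to $U$. Since $V$ is infinite, $U$ is strictly contained in a finite set $U'$ on which the restriction of $P$ is irreducible. The Perron-Frobenius theorem gives $\lambda_U<\lambda_{U'}\leq\|P\|$, and so $\lambda_U\br(T)<1$.

The restriction of $P$ to $U$ is self-adjoint in $\ell^2(U,m)$. Hence the $\Q^T$-measure of the event that $S$ stays in $U$ along the path from $\rho$ to $v$ is at most $C_U\lambda_U^{|v|}$. By the definition of $\br(T)$, there are sets $\Pi$ meeting every ray from $\rho$ for which $\sum_{v\in\Pi}\lambda_U^{|v|}$ is arbitrarily small. So $\Q$-almost everywhere the root is not in an infinite component of $S^{-1}(U)$, and therefore all the components of $S^{-1}(U)$ are finite.

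\medskip\noindent\emph{Step 3: counting.}
We conclude with the counting argument of Burton and Keane \cite{BK89}, in its mass transport form \cite{BLPS99}. For $z\in\Phi$, let $\mathcal C(z)$ be the component of $z$ in $S^{-1}(U)$. Let $\Phi_U$ be the set of $z\in\Phi$ at which at least three branches meet $\Phi\cap\mathcal C(z)$.

Consider a component $\mathcal C$ that meets $\Phi$, and the finite subtree spanned by $\Phi\cap\mathcal C$. The points of $\Phi_U\cap\mathcal C$ have degree at least $3$ in this subtree, whereas its leaves belong to $\Phi\setminus\Phi_U$. A finite tree has at least as many leaves as vertices of degree at least $3$, so
$$\#(\Phi_U\cap\mathcal C)\leq\tfrac12\#(\Phi\cap\mathcal C).$$
Let each $z\in\Phi_U$ spread a unit mass uniformly over $\Phi\cap\mathcal C(z)$. Then \eqref{MTPQ} gives
$$\Q(\rho\in\Phi_U)\leq\tfrac12\,\Q(\rho\in\Phi).$$
But \eqref{three} shows that $\Phi_U$ increases to $\Phi$ as $U$ increases to $V$. This contradicts $0<\Q(\rho\in\Phi)<\infty$, and (iii) is proved.

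\subsection{The zero-one law on groups}\label{zeroone}

Let $V$ be a group and $P(x,y)=\mu(x^{-1}y)$ with $\mu$ symmetric. Given $T$, the map $S$ is built from independent increments on the edges. Let $I$ be the event that $S^{-1}(x)$ is infinite for some $x\in V$. Changing the increment of one edge multiplies $S$ on the left by a fixed group element on the branch beyond that edge, and this does not affect $I$. By Kolmogorov's zero-one law, $\P(I\mid T)\in\{0,1\}$.

On the other hand, $Z$ contains $\rho$. Lemma \ref{nearest} with $A=Z$ and $Y=S^{-1}(x)$ shows that if $Z$ is finite, then so is $S^{-1}(x)$ for every $x$. Thus $I=\{\#Z=\infty\}$ almost surely. This completes the proof of Theorem \ref{general}. \qed

\section{Extensions and comments}\label{extensions}

\subsection{Examples on $\Z^d$}

Grouping the vertices by dyadic scales, the condition of Theorem \ref{main} becomes
\begin{equation}\label{dyadic}
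\sum_{k\geq0}2^{-kd/2}\,\#B_{2^k}=\infty .
\end{equation}
For instance, if $\#B_r$ is of order $r^2(\log r)^{-\beta}$, then the walk on $\Z^4$ is recurrent exactly when $\beta\leq1$. Uniform spanning trees of lattices are unimodular by translation invariance, and known volume estimates give the following.

\begin{corollary}\label{examples}
Let $P$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] If $T$ is the uniform spanning tree of $\Z^2$, then the walk is almost surely recurrent for $d\leq3$ and almost surely transient for $d\geq4$.
\item[(b)] If $T$ is the uniform spanning tree of $\Z^4$, or the critical geometric Galton-Watson tree conditioned to survive, then the walk is almost surely recurrent for $d\leq4$ and almost surely transient for $d\geq5$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), Barlow and Masson \cite{BM11} proved that $\log\#B_r/\log r\to8/5$ almost surely. So \eqref{dyadic} holds if and only if $d<16/5$.

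Both trees in (b) satisfy
$$\E[\#B_r]=O(r^2)\qquad\text{and}\qquad\P\big(\#B_r\geq r^2(\log r)^{-1/2}\big)\xrightarrow[r\to\infty]{}1,$$
by \cite[Theorem 1.1]{HH22} and \cite[Section 1.4]{BC12} respectively. The first estimate shows that the series \eqref{dyadic} has finite mean when $d\geq5$. For $d\leq4$, the series is at least $\sum_{k\geq1}k^{-1/2}\one_{E_k}$ for some events $E_k$ with $\P(E_k)\to1$. The ratio $\sum_{k\leq n}k^{-1/2}\one_{E_k}/\sum_{k\leq n}k^{-1/2}$ tends to $1$ in $L^1$, so the series diverges almost surely.
\end{proof}

Both theorems also apply to the critical Galton-Watson tree conditioned to survive with any offspring law. Up to the addition of a finite tree, its law is absolutely continuous with respect to that of the unimodular augmented tree, see \cite[Section 3.1]{BC12}.

Section \ref{proofmain} used only the bounds \eqref{upper} and \eqref{lower}, the fact that $P$ is doubly stochastic, and the fact that $q$ is non-increasing with $0<q\leq 1$ and $q(n)\leq Cq(2n)$. So the criterion $\sum_vq(|v|)=\infty$ is valid for any random walk on a countable group that satisfies \eqref{upper} and \eqref{lower} with such a function $q$.

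\subsection{The canopy tree and entropy}\label{canopy}

The vertices of the $b$-ary \emph{canopy tree}, $b\geq2$, have heights $0,1,2,\ldots$ Each vertex has one neighbor one level above it, and each vertex of positive height has $b$ neighbors one level below it. When the root has height $k$ with probability $(b-1)b^{-k-1}$, this tree is unimodular and has one end.

Let $(X_n)$ be an irreducible symmetric random walk on an infinite group, started at $o$, whose step distribution has finite entropy. Its asymptotic entropy $h$ satisfies $-\frac1n\log p_n(o,X_n)\to h$ almost surely \cite{KV83}.

\begin{corollary}
The walk indexed by the $b$-ary canopy tree is almost surely recurrent if $\log b>h$ and almost surely transient if $\log b<h$.
\end{corollary}

\begin{proof}
The conditional probability of the event $I$ of Section \ref{zeroone} does not depend on the root, so we may suppose that $\rho$ is a leaf. Let $(X_n)$ be the walk along the spine. The leaves other than $\rho$ contribute
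$$\sum_{n\geq1}(b-1)b^{n-1}p_n(X_n,o)$$
to $W$. If $\log b>h$, this series diverges and Theorem \ref{general} (i) applies. If $\log b<h$, it converges. The set of leaves that belong to $Z$ is then finite, and it contains $\rho$. By Lemma \ref{nearest}, $Z$ is finite.
\end{proof}

In contrast, $\E[\#Z\mid T]$ is infinite as soon as $b\|P\|^2>1$. For simple random walk on the free group with five generators, $\|P\|=3/5$ and $e^h=9^{4/5}>5$. So for $b=3,4,5$ the walk is transient although the expected number of returns is infinite. The conditioning on the spine in Theorem \ref{general} (i) is thus needed in general.

\subsection{The hypotheses, and two questions}

Theorem \ref{main} is false without unimodularity, even for bounded degrees. Let $d\geq3$. Start from a half-line and, for each $k\geq1$, attach a complete binary tree of height $dk$ to the vertex at distance $2^k$ from the root. The series of Theorem \ref{main} diverges. For simple random walk, however, the $k$-th binary tree can meet $Z$ only if the walk along the half-line is within distance $dk$ of the origin at time $2^k$. This has probability $O(k^d2^{-kd/2})$, so $Z$ is almost surely finite.

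Theorem \ref{general} (i) is false without reversibility. Take the states $0,1,2,\ldots$ and $1',2',\ldots$, with $o=0$ and the convention $0'=0$. The chain moves from $0$ to $1$, and from $n'$ to $(n-1)'$ for $n\geq1$. From $n\geq1$ it moves to $(n-1)'$ with probability $2^{-n}$ and to $n+1$ otherwise. Let $T$ be the binary canopy tree, on the event that its root is a leaf. With positive probability the positions along the spine are $0,1,2,\ldots$ Given this, the subtree attached to the $n$-th vertex of the spine meets $Z$ only if its first step is to $(n-1)'$. This has probability $2^{-n}$, and all its $2^{n-1}$ leaves are then in $Z$. So on this event $Z$ is finite and $W=\infty$.

We have no criterion in these two settings, apart from the non-symmetric walks covered by Section \ref{proofmain}.

\begin{quest}
Which deterministic trees make simple random walk on $\Z^d$ recurrent?
\end{quest}

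\begin{quest}
Is there an explicit recurrence criterion for an arbitrary non-symmetric random walk on $\Z^d$ indexed by a unimodular tree with one end?
\end{quest}

\end{document}
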